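\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LCS}{\mathrm{LCS}}
\newcommand{\Ar}{\mathrm{Ar}}
\newcommand{\Ov}{\mathrm{Ov}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\epsilon}

\title{The Zero-Rate Threshold of Deletion Codes\\ Without a Dominant Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the largest fraction of worst-case deletions that can be corrected at positive rate over an alphabet of size $q$. The best known codes, due to Bukh, Guruswami and H{\aa}stad, approach the fraction $1-2/(q+\sqrt q)$. We attach to every family of codes a parameter $\rho$, its \emph{peak}, which measures how much of the oscillation of a codeword occurs at any single length scale. We show the following for every $q\ge2$:
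\begin{enumerate}
\item A family of positive rate and peak $\rho$ corrects at most a fraction $1-2/(q+\sqrt q)+O_q(\rho^{1/6})$ of deletions.
\item The fraction $1-2/(q+\sqrt q)$ is approached by families of arbitrarily small peak. It is therefore the exact threshold for codes without a dominant scale. A code that exceeds it by $\eps$ must have a scale of weight $\Omega_q(\eps^6)$.
\item The constant comes from an inequality for pairs of words. If the table of longest common subsequences has slopes $\alpha,\beta$ and the words have letter frequencies $\mu,\nu$, then $\sum_c(\mu_c-\alpha)_+(\nu_c-\beta)_+\le\alpha\beta$, up to error terms that involve the peak of only one of the words.
\end{enumerate}
We do not determine the threshold for unrestricted codes, because our bound is vacuous when the peak is large.
\end{abstract}

\section{Introduction}

A deletion channel removes some of the letters of a word and delivers the others in order, with no indication of where the losses occurred. When the deletions are random, the central question is the capacity. When an adversary chooses them, even the noise level at which the capacity reaches zero is not known.

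Write $\LCS(x,y)$ for the length of a longest common subsequence of $x$ and $y$, and $\LCS(C)$ for its maximum over distinct words of a code $C\subseteq[q]^n$. The code corrects a fraction $p$ of deletions when $\LCS(C)<(1-p)n$. The \emph{zero-rate threshold} $p^*(q)$ is the supremum of the fractions corrected by families of codes of positive rate. Throughout, we put
\[
\theta:=\frac1{q+\sqrt q}.
\]

\subsection{Previous work}

For random deletions, Cheraghchi \cite{Che19} used convex duality to obtain capacity upper bounds that can be checked by hand, and pointed to the adversarial model as a related problem. Recent computer-assisted work has narrowed the capacity considerably \cite{Pap26,Soy26}.

For adversarial deletions, keeping only the most frequent letter shows that $p^*(q)\le1-1/q$. Kash, Mitzenmacher, Thaler and Ullman \cite{KMTU11} asked for the binary threshold and analyzed random codes. Bukh and Ma \cite{BM14} studied sets of periodic words with very different periods, which have short common subsequences. Building on such words, Bukh, Guruswami and H{\aa}stad \cite{BGH17} proved that $p^*(q)\ge1-2\theta$. Each of their inner words oscillates at two scales of its own, a long one at which the majority letter changes and a short one at which the other letters appear.

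Guruswami, He and Li \cite{GHL21} proved that $p^*(q)\le1-(1+2\delta_0)/q$ with $\delta_0\ge10^{-40}$. Their proof separates two cases, according to whether a single period carries a constant share of the oscillation. They describe the case with no such period as the most involved one. That case is the closest earlier work to ours, and the division into the two cases is their idea, although we measure oscillation differently.

\subsection{Main contributions}

We find the sharp constant in the case with no dominant scale, for every alphabet. The peak of a family is defined in Section~\ref{sec:peak}. For $q=2$ it has a simple description. Cut a long window of a codeword into blocks of length $2^k$, and record the average frequency of the minority letter in a block. This quantity increases with $k$, and the peak is the largest jump it makes from a value at most $\theta$. For larger $q$ the same measurement is also applied to groups of letters.

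\begin{thm}\label{thm:main}
Let $q\ge2$, and let $(C_n)$ be a family of codes of positive rate and peak $\rho$. Then
\[
\liminf_{n\to\infty}\frac{\LCS(C_n)}n\ \ge\ \frac2{q+\sqrt q}-O_q(\rho^{1/6}).
\]
\end{thm}

\begin{thm}\label{thm:tight}
For every $q\ge2$ and $\eta>0$ there is a family of positive rate and peak at most $\eta$ with $\limsup_n\LCS(C_n)/n\le2/(q+\sqrt q)+\eta$.
\end{thm}

Thus the threshold for families of peak at most $\eta$ tends to $1-2/(q+\sqrt q)$ as $\eta\to0$. The codes in Theorem~\ref{thm:tight} are those of \cite{BGH17}, with adjusted parameters. What is new there is only the bound on their peak.

Theorem~\ref{thm:main} assumes nothing else about the code. The codewords need not be periodic or concatenated, and they may oscillate at any number of scales, in a way that changes along the word. Adding further layers of oscillation to the construction of \cite{BGH17} therefore cannot help unless some one scale keeps a constant weight.

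The theorem falls short of determining $p^*(q)$, and it does not improve the unconditional upper bound on $p^*(q)$. For instance, it says nothing about uniformly random codes, whose peak is large.

\subsection*{Organization}
Section~\ref{sec:high} explains the argument informally. Section~\ref{sec:peak} defines the peak. Section~\ref{sec:stair} develops an inequality for unions of rectangles, and Section~\ref{sec:pair} applies it to a pair of words. Section~\ref{sec:codes} proves Theorem~\ref{thm:main}, and Section~\ref{sec:constr} proves Theorem~\ref{thm:tight}.

\subsection*{Notation}
We write $z_+=\max(z,0)$, and $O_q(\cdot)$ hides a constant depending only on $q$. A family $(C_n)$ is indexed by an infinite set of lengths, and it has positive rate if $\liminf_n n^{-1}\log_2|C_n|>0$. A \emph{$k$-block} is an interval of positions of the form $(i2^k,(i+1)2^k]$, and a \emph{$k$-square} is a product of two $k$-blocks. For a function $F$ of the position, $F^{[k]}$ is the function obtained by averaging $F$ over each $k$-block. The symbol $\E$ denotes a uniform average.

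\section{High-level exposition of the techniques and results}\label{sec:high}

\paragraph{A dual point of view.}
Let $\phi(s,t)$ be the length of a longest common subsequence of the first $s$ letters of $x$ and the first $t$ letters of $y$. We never construct a subsequence. We use only that $\phi$ is monotone and Lipschitz, and that it gains $1$ across every cell where the two letters agree. Suppose that on some large square $\phi$ has average slopes $\alpha$ and $\beta$. We want to show that $\alpha+\beta\ge2\theta$.

Matching only the letter $c$ gives $\alpha/\mu_c+\beta/\nu_c\ge1$, which can be rewritten as $(\mu_c-\alpha)(\nu_c-\beta)\le\alpha\beta$. Our aim is to bound the \emph{sum} over the letters by the same quantity:
\begin{equation}\label{eq:goal}
\sum_c(\mu_c-\alpha)_+(\nu_c-\beta)_+\le\alpha\beta .
\end{equation}
For uniform frequencies and $\alpha=\beta<1/q$, this reads $\sqrt q\,(1/q-\alpha)\le\alpha$, that is, $\alpha\ge\theta$. This is the source of the square root.

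\paragraph{An invariant across scales.}
The terms of \eqref{eq:goal} are the areas of rectangles with the common corner $(\alpha,\beta)$. We first prove the weaker statement that the \emph{union} of these rectangles has area at most $\alpha\beta$. This holds on a single cell, and we show that it survives the passage from small squares to larger ones. The reason is that the horizontal slope of $\phi$, averaged along a long row, hardly depends on the row. Each passage costs the product of the amounts by which the two words oscillate in between. Many small steps therefore cost little, and this is where the peak enters.

\paragraph{From the union to the sum.}
As the scale grows, the letters become more and more mixed. Once a set of letters is mixed to a prescribed degree, we replace it by one new letter and pay for the area that this adds. With the right prescription the payments telescope. When one letter remains, its inequality together with the payments gives \eqref{eq:goal}.

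\paragraph{Borrowed ideas.}
The use of row averages is a discrete form of compensated compactness \cite{Tar79}. The invariant was suggested by the bi-convex functions of Aumann and Hart \cite{AH86}. The rule for merging letters follows the principal partition of a submodular function \cite{Nar91}. Finding two codewords with equal local statistics by regularity and pigeonholing follows \cite{APP13,GHL21}.

\section{Overlap profiles and the peak}\label{sec:peak}

\begin{defn}
A \emph{statistic} is an expression that has a set of letters and a scale, and is built by the following rules.
\begin{itemize}
\item For each letter $c$, the indicator $\one_c$ is a statistic with letter set $\{c\}$ and scale $0$.
\item If $F$ and $F'$ have disjoint letter sets and scales at most $k$, then $\max(F^{[k]},F'^{[k]})$ is a statistic of scale $k$. Its letter set is the union of theirs.
\end{itemize}
On a given word, a statistic evaluates to a function from positions to $[0,1]$.
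\end{defn}

For example, $\max_c\one_c^{[k]}$ is a statistic. It gives the frequency of the majority letter in each $k$-block. The following facts are immediate by induction.
\begin{enumerate}
\item[(S1)] If $F$ has scale at most $k$, then the value of $F^{[k]}$ on a $k$-block depends only on the letters in that block, and is a multiple of $2^{-k}$.
\item[(S2)] The number $N(h)$ of statistics of scale at most $h$ is $O_q((h+1)^{q-1})$.
\item[(S3)] If $F$ has scale at most $k$ and $c$ is one of its letters, then $F^{[k]}\ge\one_c^{[k]}$.
\end{enumerate}

Let $W$ be a word of length $2^m$. Let $F,F'$ be statistics with disjoint letter sets and scales at most $k\le m$. Their \emph{overlap} on $W$ is
\[
\Ov_k(F,F'):=\E\min\big(F^{[k]},F'^{[k]}\big).
\]
It is nondecreasing in $k$, because the minimum is concave.

\begin{defn}
For $\lambda\in[0,1]$, let $\rho(W;\lambda)$ be the largest value of $\Ov_{k+1}(F,F')-\Ov_k(F,F')$ over all such $F,F'$ and $k<m$ with $\Ov_k(F,F')\le\lambda$. It is $0$ if there are none. For $x\in[q]^n$, let $\rho_m(x)$ be the average of $\rho(W;\theta)$ over the subwords $W$ that occupy the $m$-blocks of $x$. The \emph{peak} of a family $(C_n)$ is
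\[
\rho:=\limsup_{m\to\infty}\ \limsup_{n\to\infty}\ \max_{x\in C_n}\rho_m(x).
\]
\end{defn}

\section{The staircase inequality}\label{sec:stair}

In this section $P$ is an index set of size at most $q$, and $\mu,\nu\in[0,1]^P$. For a nonempty $S\subseteq P$, write $\mu(S):=\max_{c\in S}\mu_c$, and let $\mu_S$ be the restriction of $\mu$ to $S$. The vector $\mu\wedge B$ has coordinates $\min(\mu_c,B)$.

\subsection{Area and defect}

The \emph{staircase} of $(\mu,\nu)$ is the set $\bigcup_c[0,\mu_c]\times[0,\nu_c]$, and $\Ar(\mu,\nu)$ is its area. For $a,b\ge0$, let $\omega$ be the area of the part of the staircase that lies in the quadrant $[a,\infty)\times[b,\infty)$. We define the \emph{defect}
\[
\Gamma(a,b;\mu,\nu):=(\omega-ab)_+ .
\]

\begin{lem}\label{lem:defect}
Write $\Gamma=\Gamma(a,b;\mu,\nu)$.
\begin{enumerate}
\item For all $A,B\ge0$ and nonempty $T\subseteq P$, we have $\Ar(\mu_T\wedge B,\nu_T\wedge A)-aA-bB\le\Gamma$.
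\item If $\Gamma>0$ and $T=\{c:\mu_c>a,\ \nu_c>b\}$, then $\Gamma=\Ar(\mu_T,\nu_T)-a\nu(T)-b\mu(T)$.
\item If the indices in a set $T$ are replaced by one index with coordinates $\mu(T)$ and $\nu(T)$, then $\Gamma$ increases by at most $\mu(T)\nu(T)-\Ar(\mu_T,\nu_T)$.
\end{enumerate}
\end{lem}

\begin{proof}
In the first part, the region being measured lies in the staircase and in the box $[0,B]\times[0,A]$. If $B\le a$ or $A\le b$, its area is at most $AB\le aA+bB$. Otherwise, the part of the box outside the quadrant has area $aA+bB-ab$, and the rest of the region has area at most $\omega$.

In the second part, $T$ is nonempty. Outside the quadrant, its staircase is the union of $[0,a]\times[0,\nu(T)]$ and $[0,\mu(T)]\times[0,b]$. Inside the quadrant it has area $\omega$.

For the third part, the stated quantity bounds the area that is added to the staircase.
\end{proof}

The area can be written as a bilinear form. For a nonempty $S$, let $w_\nu(S)$ be the length of the set of $y>0$ for which $\{c:\nu_c>y\}=S$. Slicing the staircase horizontally gives
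\begin{equation}\label{eq:slice}
\Ar(\mu,\nu)=\sum_Sw_\nu(S)\,\mu(S).
\end{equation}
We also have $\nu(S')=\sum_{S:\,S\cap S'\ne\emptyset}w_\nu(S)$. By M\"obius inversion, every real function $r$ on the nonempty subsets of $P$ has a unique representation $r(S')=\sum_{S:\,S\cap S'\neq\emptyset}w_r(S)$, and $w_r$ depends linearly on $r$. Define
\[
\langle r,r'\rangle:=\sum_Sw_{r'}(S)\,r(S)=\sum_{S\cap S'\ne\emptyset}w_r(S)\,w_{r'}(S').
\]
This form is symmetric and bilinear. It satisfies $|\langle r,r'\rangle|\le O_q(1)\|r\|_\infty\|r'\|_\infty$ and $\Ar(\mu,\nu)=\langle\mu(\cdot),\nu(\cdot)\rangle$.

\subsection{Passing to a coarser scale}

Let $i$ be a random index, and let $\mu^i\in[0,1]^P$ have mean $\mu$. We measure the spread of $\mu^i$ by
\[
d:=\sum_{\{c,c'\}\subseteq P}\Big(\min(\mu_c,\mu_{c'})-\E\min(\mu^i_c,\mu^i_{c'})\Big),
\]
where the sum is over pairs of distinct indices. Every term is nonnegative.

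\begin{lem}\label{lem:spread}
For every nonempty $S\subseteq P$, we have $0\le\E\mu^i(S)-\mu(S)\le d$.
\end{lem}

\begin{proof}
The lower bound is the convexity of the maximum. For the upper bound, consider the function $\mu(S)+\sum_{\{c,c'\}\subseteq S}\min(\mu_c,\mu_{c'})$. It applies the weights $1,1,2,\dots,|S|-1$ to the coordinates in $S$, taken in decreasing order. By the rearrangement inequality it is a minimum of linear functions, so it is concave. Jensen's inequality completes the proof.
\end{proof}

The next lemma is the main step. Its error term is a \emph{product} of two spreads.

\begin{lem}\label{lem:step}
Let $i$ and $j$ be independent random indices. Let $\mu^i,\nu^j\in[0,1]^P$ have means $\mu,\nu$ and spreads $d,d'$. Let $a_{ij},b_{ij}\ge0$ have means $a,b$, and put
\[
\zeta:=\E_j\big|\E_ia_{ij}-a\big|+\E_i\big|\E_jb_{ij}-b\big|.
\]
Then
\[
\Gamma(a,b;\mu,\nu)\le\E\,\Gamma(a_{ij},b_{ij};\mu^i,\nu^j)+\zeta+O_q(dd').
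\]
\end{lem}

\begin{proof}
We may assume that the left side is positive. Take $T$ as in Lemma~\ref{lem:defect}(2), and restrict all vectors to $T$. Put $B=\mu(T)>0$ and $A=\nu(T)>0$.

List $T$ in order of decreasing $\nu_c$, and let $T_u$ consist of the first $u$ indices. Put $M^i_u=\mu^i(T_u)$ and $M^i_0=0$. Since $\E\mu^i(T)\ge B$, there is a least $v\ge1$ with $\E M^i_v\ge B$. Let $B_i$ be the convex combination of $M^i_{v-1}$ and $M^i_v$, with coefficients independent of $i$, for which $\E B_i=B$. Define
\[
r(S):=\mu(S),\qquad \tilde r(S):=\E\min\big(\mu^i(S),B_i\big).
\]

For $u<v$ we have $\tilde r(T_u)=\E M_u^i\ge r(T_u)$. For $u\ge v$ we have $\tilde r(T_u)=B\ge r(T_u)$. The nonnegative weights $w_\nu$ are supported on the sets $T_u$. Writing $r'(S):=\nu(S)$, we conclude that
\begin{equation}\label{eq:first}
\langle\tilde r-r,r'\rangle\ge0 .
\end{equation}
Next, $B_i\le\mu^i(T)$ implies that
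\[
\mu^i(S)-\big(\mu^i(T)-B_i\big)\le\min(\mu^i(S),B_i)\le\mu^i(S).
\]
Taking expectations and using Lemma~\ref{lem:spread} gives $\|\tilde r-r\|_\infty\le d$.

Exchanging the roles of $\mu$ and $\nu$ produces numbers $A_j\in[0,1]$ with mean $A$ and a function $\tilde r'$. They satisfy $\langle r,\tilde r'-r'\rangle\ge0$ and $\|\tilde r'-r'\|_\infty\le d'$. By independence, bilinearity and \eqref{eq:first},
\[
\E\,\Ar(\mu^i\wedge B_i,\nu^j\wedge A_j)=\langle\tilde r,\tilde r'\rangle\ge\langle r,r'\rangle+\langle\tilde r-r,\tilde r'-r'\rangle\ge\Ar(\mu,\nu)-O_q(dd').
\]
Since $A_j$ depends only on $j$ and $B_i$ only on $i$, and both lie in $[0,1]$,
\[
\E[a_{ij}A_j+b_{ij}B_i]\le aA+bB+\zeta.
\]
Subtract the second inequality from the first. Then apply Lemma~\ref{lem:defect}(1) for each $(i,j)$, and Lemma~\ref{lem:defect}(2) to the means.
\end{proof}

\section{Lower bounds for a pair of words}\label{sec:pair}

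\subsection{Potentials}

A \emph{potential} for two words $U,V$ is a function $\phi(s,t)$ with two properties. It increases by an amount in $[0,1]$ when either argument increases by one, and $\phi(s,t)-\phi(s-1,t-1)\ge1$ whenever $U_s=V_t$. The table of longest common subsequences of prefixes is a potential. So is its restriction to any pair of subwords. Put
\[
a(s,t):=\phi(s,t)-\phi(s-1,t),\qquad b(s,t):=\phi(s-1,t)-\phi(s-1,t-1).
\]
Then $a,b\in[0,1]$, and $a+b\ge1$ on every cell where the letters agree.

For a $k$-square $Q$, let $a_Q,b_Q$ be the averages of $a,b$ over $Q$. Let $\hat a(t)$ be the average of $a$ along row $t$ of $Q$, and let $\hat b(s)$ be the average of $b$ along column $s$. Define
\[
\zeta(Q):=\E_t|\hat a(t)-a_Q|+\E_s|\hat b(s)-b_Q|.
\]
Given a region that is a union of $k$-squares, and $l\le k$, let $\cE_l$ be the average of $a_{Q'}^2+b_{Q'}^2$ over the $l$-squares $Q'$ of the region. This \emph{energy} lies in $[0,2]$ and is nonincreasing in $l$.

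\begin{lem}\label{lem:rows}
For $0\le g\le k$, the average of $\zeta(Q)$ over the $k$-squares of the region is at most $2^{1-g}+\sqrt{2(\cE_{k-g}-\cE_k)}$.
\end{lem}

\begin{proof}
If $Q$ has horizontal side $(s_0,s_1]$, then $\hat a(t)=2^{-k}(\phi(s_1,t)-\phi(s_0,t))$. Hence $|\hat a(t)-\hat a(t')|\le2^{-k}|t-t'|$. So $\hat a(t)$ is within $2^{-g}$ of the average of $a$ over the strip of $(k-g)$-squares of $Q$ that contains row $t$. It follows that
\[
\E_t|\hat a(t)-a_Q|\le2^{-g}+\E|a_{Q'}-a_Q|,
\]
where $Q'$ ranges over the $(k-g)$-squares of $Q$. The same holds for $b$. Finally, the average of $(a_{Q'}-a_Q)^2+(b_{Q'}-b_Q)^2$ over the region is $\cE_{k-g}-\cE_k$, and we apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The merging procedure}

For the rest of this section, $U$ and $V$ have length $2^m$ and letter frequencies $\mu$ and $\nu$, and $\phi$ is a potential for them. We let $\alpha,\beta,\zeta$ be the values of $a_Q,b_Q,\zeta(Q)$ on the whole square. Fix $h\le m$ and put
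\[
\sigma:=\sum_c\E\big|\one_c^{[h]}-\mu_c\big|\qquad\text{(evaluated on $U$).}
\]

\begin{prop}\label{prop:core}
Let $\lambda\in[0,1]$, and let $\Sigma$ be a nonempty set of letters with $e_c:=\mu_c-\lambda\ge0$ for all $c\in\Sigma$. Let $\tau>0$ satisfy $\tau\ge\max(\rho(U;\lambda)^{1/6},4\sigma)$. Then there is a statistic of scale at most $h$ with letter set $\Sigma$ whose averages $f$ on $U$ and $f'$ on $V$ satisfy
\begin{gather}
\Big|f-\lambda-\sum_{c\in\Sigma}e_c\Big|\le O_q(\tau),\label{eq:clock}\\
\alpha f'+\beta f\ge\lambda f'+\sum_{c\in\Sigma}e_c\nu_c-\zeta-O_q(\tau).\label{eq:core}
\end{gather}
\end{prop}

\begin{proof}
We may assume that $\tau$ is smaller than a constant depending on $q$, since otherwise both claims are trivial.

We maintain a scale $k\le h$ and a partition $\cP$ of $\Sigma$. Each part $G$ has a statistic $F_G$ with letter set $G$ and scale at most $k$. Initially $k=0$, the parts are singletons, and $F_{\{c\}}=\one_c$. Let $f_G$ and $f'_G$ be the averages of $F_G$ on $U$ and $V$, and put $e_G=f_G-\lambda$. For a nonempty $T\subseteq\cP$ and $l\ge k$, define on $U$
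\[
M_l(T):=\sum_{G\in T}f_G-\E\max_{G\in T}F_G^{[l]},\qquad
D_l:=\sum_{\{G,G'\}\subseteq\cP}\Ov_l(F_G,F_{G'}).
\]
For a pair, $M_l$ is the overlap. Applying Lemma~\ref{lem:spread} on each $l$-block gives
\begin{equation}\label{eq:MD}
0\le M_l(T)-M_k(T)\le D_l-D_k .
\end{equation}

Each $k$-square $Q$ has a defect. It is formed from $a_Q,b_Q$ and the values of the vector $(F_G^{[k]})_{G\in\cP}$ on the two sides of $Q$. Let $\bar\Gamma$ be the average of these defects. Initially $\bar\Gamma=0$. Indeed, on a single cell $\omega=0$ unless the letters agree, and in that case $a+b\ge1$ gives $\omega\le(1-a)(1-b)\le ab$.

After $j$ merges, the following invariant will hold:
\begin{equation}\label{eq:inv}
M_k(T)\le(|T|-1)\lambda+j\tau\qquad\text{for all nonempty }T\subseteq\cP .
\end{equation}
It holds initially, because $M_0(T)=0$. While $|\cP|\ge2$, we perform one of two moves.

\medskip\noindent\textbf{Merge.} Suppose that some $T$ with $|T|\ge2$ has $M_k(T)\ge(|T|-1)\lambda-\tau$. Replace the parts in $T$ by their union $G$, and put $F_G=\max_{H\in T}F_H^{[k]}$.

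For a set $T'$ containing the new part, the new value of $M_k(T')$ is the old value of $M_k((T'\setminus\{G\})\cup T)$ minus $M_k(T)$. Hence \eqref{eq:inv} is preserved. Moreover,
\begin{equation}\label{eq:add}
\Big|e_G-\sum_{H\in T}e_H\Big|=\big|(|T|-1)\lambda-M_k(T)\big|\le q\tau .
\end{equation}

We now bound the increase of $\bar\Gamma$. Let $\bar w$ be the average, over the $k$-blocks of $V$, of the weights in \eqref{eq:slice} for the vector $(F_H^{[k]})_{H\in T}$. Then
\[
\sum_S\bar w(S)=f'_G\le1,\qquad\sum_{S\ni H}\bar w(S)=f'_H .
\]
The two sides of a uniformly random $k$-square are independent. By \eqref{eq:slice} and \eqref{eq:inv}, the average area of the staircase of $T$ is therefore
\[
\sum_S\bar w(S)\Big(\sum_{H\in S}f_H-M_k(S)\Big)\ge\sum_S\bar w(S)\Big(\lambda+\sum_{H\in S}e_H-q\tau\Big)\ge\lambda f'_G+\sum_{H\in T}e_Hf'_H-q\tau .
\]
The average area of the new rectangle is $f_Gf'_G$. By Lemma~\ref{lem:defect}(3), $\bar\Gamma$ increases by at most
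\begin{equation}\label{eq:pay}
e_Gf'_G-\sum_{H\in T}e_Hf'_H+q\tau .
\end{equation}

\medskip\noindent\textbf{Advance.} Otherwise, $M_k(T)<(|T|-1)\lambda-\tau$ whenever $|T|\ge2$. In particular, every pair of parts has overlap less than $\lambda-\tau$ at scale $k$. By (S3), every pair has overlap at least $\lambda-\sigma\ge\lambda-\tau/4$ at scale $h$. So there is a least $k^*\in(k,h]$ with $D_{k^*}-D_k>\tau/2$.

At the scales $l\in[k,k^*)$, all these overlaps are below $\lambda$. Hence
\[
D_{l+1}-D_l\le q^2\rho(U;\lambda)\le q^2\tau^6.
\]
The scales $l$ with $\tau/4\le D_l-D_k\le\tau/2$ therefore form an interval with at least $\tau^{-5}/(4q^2)-1$ elements.

Put $g=\lceil2\log_2(1/\tau)\rceil$. Since $\tau$ is small, this interval contains $\lceil\tau^{-4}\rceil$ consecutive gaps of length $g$. The energy of the whole square falls by at most $2$ in total, so one of these gaps $[k'-g,k']$ has $\cE_{k'-g}-\cE_{k'}\le2\tau^4$. We replace $k$ by $k'$. By \eqref{eq:MD}, the invariant \eqref{eq:inv} is preserved.

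Apply Lemma~\ref{lem:step} in each $k'$-square $Q$, with $i$ and $j$ ranging over the $k$-blocks of its two sides. The quantity $\zeta$ of that lemma is at most $\zeta(Q)$, whose average is at most $4\tau^2$ by Lemma~\ref{lem:rows}. The spread $d$ depends only on the side in $U$, and $d'$ only on the side in $V$. So the average of $dd'$ is $(D_{k'}-D_k)(D'_{k'}-D'_k)$, where $D'$ is the analogue of $D$ for $V$. Thus $\bar\Gamma$ increases by at most
\begin{equation}\label{eq:adv}
4\tau^2+O_q(\tau)\,(D'_{k'}-D'_k).
\end{equation}

\medskip\noindent\textbf{Conclusion.} There are fewer than $q$ merges. While $\cP$ is fixed, $D$ and $D'$ are nondecreasing and lie in $[0,q^2]$, and each advance increases $D$ by at least $\tau/4$. Hence there are $O_q(1/\tau)$ advances, and their costs \eqref{eq:adv} add up to $O_q(\tau)$.

The procedure ends with one statistic $F$. Summing \eqref{eq:add} gives \eqref{eq:clock}. The costs \eqref{eq:pay} telescope, so at the end
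\[
\bar\Gamma\le(f-\lambda)f'-\sum_{c\in\Sigma}e_c\nu_c+O_q(\tau).
\]
On the other hand, apply Lemma~\ref{lem:defect}(1) to the one remaining rectangle, with $A$ and $B$ equal to its sides, and average over the $k$-squares. The side $A$ depends only on the row and the side $B$ only on the column. This gives
\[
\bar\Gamma\ge ff'-\alpha f'-\beta f-\zeta.
\]
The last two inequalities imply \eqref{eq:core}.
\end{proof}

\subsection{Two consequences}

The first consequence is the rigorous form of \eqref{eq:goal}. It needs no assumption on $V$.

\begin{coro}\label{cor:sum}
We have
\[
\sum_c(\mu_c-\alpha)_+(\nu_c-\beta)_+\le\alpha\beta+\zeta+O_q\big(\rho(U;\alpha)^{1/6}+\sigma\big).
\]
\end{coro}

\begin{proof}
Take $\lambda=\alpha$ and $\Sigma=\{c:\mu_c>\alpha,\ \nu_c>\beta\}$. If this set is empty, there is nothing to prove. Otherwise the terms in $f'$ cancel in \eqref{eq:core}, and we substitute \eqref{eq:clock}.
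\end{proof}

For codes we need a bound on $\alpha+\beta$, which holds when the two words look alike. Let $\Delta_h(U,V)$ be the largest difference between the averages on $U$ and on $V$ of a statistic of scale at most $h$.

\begin{coro}\label{cor:sym}
We have
\[
\alpha+\beta\ge2\theta-O_q\big(\rho(U;\theta)^{1/6}+\sigma+\Delta_h(U,V)+\zeta\big).
\]
\end{coro}

\begin{proof}
Take $\lambda=\theta$ and $\Sigma=\{c:\mu_c\ge\theta\}$, which is nonempty. Then
\[
e:=\sum_{c\in\Sigma}e_c\ge1-q\theta=\sqrt q\,\theta,
\qquad\text{and so}\qquad
\sum_{c\in\Sigma}e_c^2\ge e^2/q\ge\theta^2 .
\]
Up to errors of the permitted size, we have $f'=f=\theta+e$ and $\nu_c=\theta+e_c$ for $c\in\Sigma$. Up to such errors, \eqref{eq:core} gives
\[
(\alpha+\beta)f\ge\theta f+\theta e+\sum_{c\in\Sigma}e_c^2\ge\theta f+\theta(e+\theta)=2\theta f .
\]
By (S3) we have $f\ge\theta$, so we may divide by $f$.
\end{proof}

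\section{Derivation of the upper bound on the threshold}\label{sec:codes}

We now prove Theorem~\ref{thm:main}. Let $R>0$ be such that $|C_n|\ge2^{Rn}$ for all large $n$, and fix $\eps\in(0,1/2)$. In this section $o(1)$ refers to $n\to\infty$. Put
\[
g=\lceil\log_2(1/\eps)\rceil,\quad w=\lceil1/\eps\rceil,\quad J=\lceil\eps^{-2}\rceil,\quad L=Jg+\lceil\log_2(w/\eps)\rceil .
\]
Choose $h_0$ so large that every $k\ge h_0$ satisfies
\[
N(k)(k+1)2^{-k}\le R/2\qquad\text{and}\qquad\limsup_n\max_{x\in C_n}\rho_k(x)<\rho+\eps .
\]
The first condition can be met by (S2). Define $h_{j+1}=h_j+LJN(h_j)$ for $0\le j<J$. All the scales used below lie in $[h_0,h_J]$, a range that does not depend on $n$. We ignore fewer than $2^{h_J}$ letters at the end of each codeword, so that the remaining length is divisible by $2^{h_J}$.

\paragraph{Choosing two codewords.}
Fix a codeword. The quantity $\sum_c\E(\one_c^{[k]})^2$ lies in $[0,1]$ and is nonincreasing in $k$. So for some $j<J$, with $h:=h_j$,
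\begin{equation}\label{eq:reg1}
\sum_c\E\big(\one_c^{[h]}-\one_c^{[h_{j+1}]}\big)^2\le\eps^2 .
\end{equation}
Let $F$ range over the $N(h)$ statistics of scale at most $h$. The interval $[h,h_{j+1}]$ splits into $JN(h)$ gaps of length $L$. By the same argument, one of these gaps $[k_0,k_0+L]$ satisfies
\begin{equation}\label{eq:reg2}
\sum_F\E\big(F^{[k_0]}-F^{[k_0+L]}\big)^2\le\eps^2 .
\end{equation}

For each codeword, record $h$, $k_0$ and all the functions $F^{[k_0]}$. For given $h$ and $k_0$, (S1) bounds the number of records by
\[
(2^{k_0}+1)^{N(h)n/2^{k_0}}\le2^{Rn/2}.
\]
There are boundedly many choices of $h$ and $k_0$. Hence, for large $n$, two distinct codewords $x$ and $y$ have the same record. Let $\phi$ be their table of longest common subsequences of prefixes.

\paragraph{Choosing the squares.}
Put $k_1=k_0+Jg$. Let the \emph{band} be the union of the $k_1$-squares whose two block indices $u,v$ satisfy $0\le v-u<w$. The energy on the band falls by at most $2$ in total. So some $m\in\{k_0+g,k_0+2g,\dots,k_1\}$ has $\cE_{m-g}-\cE_m\le2\eps^2$.

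Pick a uniformly random $m$-square in the band, and let $U$ and $V$ be the corresponding subwords of $x$ and $y$. The location of each is uniform up to $o(1)$ in total variation. We bound the means of the four error terms in Corollary~\ref{cor:sym}.
\begin{itemize}
\item By Lemma~\ref{lem:rows}, the mean of $\zeta$ is at most $4\eps$.
\item By concavity, the mean of $\rho(U;\theta)^{1/6}$ is at most $(\rho+\eps)^{1/6}+o(1)$.
\item By \eqref{eq:reg1} and $h\le m\le h_{j+1}$, the mean of $\sigma$ is at most $\sqrt q\,\eps+o(1)$.
\item The locations of $U$ and $V$ lie in the same $(k_0+L)$-block, except with probability at most $w2^{k_1-k_0-L}+o(1)\le\eps+o(1)$. The words $x$ and $y$ have the same functions $F^{[k_0+L]}$. Also, \eqref{eq:reg2} remains true when $F^{[k_0]}$ is replaced by $F^{[m]}$. By the triangle inequality, the mean of $\Delta_h(U,V)$ is at most $3\eps+o(1)$.
\end{itemize}
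Consequently, the average of $a+b$ over the band is at least $2\theta-O_q(\rho^{1/6}+\eps^{1/6})-o(1)$.

\paragraph{Summing along diagonals.}
We have $a(s,t)+b(s,t)=\phi(s,t)-\phi(s-1,t-1)\ge0$. So the sum of $a+b$ along any diagonal is at most $\LCS(x,y)$. The band meets fewer than $(w+1)2^{k_1}$ diagonals, and it has $(1-o(1))\,w2^{k_1}n$ cells. Therefore
\[
\frac{\LCS(x,y)}n\ge\frac w{w+1}\Big(2\theta-O_q(\rho^{1/6}+\eps^{1/6})\Big)-o(1).
\]
Letting $n\to\infty$ and then $\eps\to0$ proves Theorem~\ref{thm:main}. \qed

\section{The matching construction}\label{sec:constr}

We recall the construction and analysis of \cite{BGH17} in a form that lets us bound the peak.

Fix a small $\gamma>0$ and an integer $K\ge q/\gamma$ with $K^\gamma\ge12$. Choose positive integers $u,v$, and put $\ell=u+(q-1)v$. When $u/v=1+\sqrt q$, both $q+\ell/u$ and $\ell/v$ equal $1/\theta$. So we may fix $u$ and $v$ for which
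\begin{equation}\label{eq:ratio}
\min(q+\ell/u,\ \ell/v)\ge1/(\theta+\gamma).
\end{equation}
Let $Z$ be a large integer. In this section, asymptotic notation refers to $Z\to\infty$ with the other parameters fixed.

\paragraph{The inner words.}
For $i\in[K]$ and $c\in[q]$, a \emph{pattern} consists of one run of each letter. The run of $c$ has length $uZ^{K-i}$, and the other runs have length $vZ^{K-i}$. A \emph{$c$-zone} is $Z^{2i}$ copies of this pattern. A \emph{period} consists of one $c$-zone for each $c$. It has length $q\ell Z^{K+i}$ and contains all letters equally often. The inner word $g_i$ consists of $Z^{K+1-i}$ periods, so all inner words have length $N=q\ell Z^{2K+1}$.

\begin{lem}\label{lem:span}
Let $i<j$. If subwords of $g_i$ and $g_j$, of lengths $s$ and $t$, have a common subsequence of length $z$, then $z\le(\theta+\gamma)(s+t)+o(N)$.
\end{lem}

\begin{proof}
Cut the subsequence according to the zones of $g_j$, into $O(Z^{K+1-j})$ pieces. Consider a piece in a $c$-zone. Suppose that it has $z_1$ letters equal to $c$ and $z_2$ other letters, and that it spans $s'$ positions of $g_i$ and $t'$ positions of $g_j$.

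Counting the letters $c$ in $g_i$ gives $s'\ge qz_1-O(Z^{K+i})$. The piece meets $O(s'/Z^{K-i}+1)$ runs of $g_i$. The $y$ letters taken from one such run span at least $y\ell/u-O(Z^{K-j})$ positions of the zone if they equal $c$, and at least $y\ell/v-O(Z^{K-j})$ positions otherwise. By \eqref{eq:ratio},
\[
s'+t'\ge\frac{z_1+z_2}{\theta+\gamma}-O(Z^{K+i}+s'/Z).
\]
The errors of all the pieces add up to $O(Z^{2K})=o(N)$.
\end{proof}

\paragraph{The outer code.}
Let $K$ divide $n$, and consider the words in $[K]^n$ that are concatenations of permutations of $[K]$. There are at least $(K/e)^n$ of them. Each has a common subsequence of length at least $\gamma n$ with at most $4^nK^{(1-\gamma)n}$ words. A greedy choice therefore gives a code of size at least $(K^\gamma/4e)^n$ in which all common subsequences are shorter than $\gamma n$. Replacing each symbol $i$ by $g_i$ gives a $q$-ary family of positive rate.

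A common subsequence of two codewords splits into at most $2n$ pieces, according to the pair of inner words in which each match lies. The pairs with equal outer symbols form a non-crossing bipartite graph, whose matchings are common subsequences of the outer words. By K\H{o}nig's theorem, this graph has a vertex cover of size less than $\gamma n$. So these pairs carry at most $\gamma nN$ matches. Lemma~\ref{lem:span} bounds the other pieces. The common subsequence thus has length at most $(2\theta+3\gamma+o(1))\,nN$.

\paragraph{The peak.}
Let $W$ be a subword of a codeword, of length $2^m\ge ZKN$. Each $g_i$ occupies a fraction $1/K+o(1)$ of $W$. Take statistics $F,F'$ and a scale $k$ with $\Ov_k(F,F')\le\theta$.

A codeword is a concatenation of balanced periods of length $O(Z^{2K})$. If $2^k\ge Z^{2K+1/2}$, then every letter has frequency $1/q-o(1)$ in every $k$-block, and (S3) gives $\Ov_k(F,F')>\theta$. So $2^k<Z^{2K+1/2}=o(N)$. In particular, all but an $o(1)$ fraction of the $(k+1)$-blocks lie within a single inner word.

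Call a scale $l$ \emph{critical} for $i$ if $2^l$ is within a factor $Z^{1/4}$ of $Z^{K-i}$ or of $Z^{K+i}$. A scale is critical for at most one $i$. The expressions $F$ and $F'$ involve at most $q-2$ averaging scales. Hence, for all but at most $q$ values of $i$, none of these scales is critical, and neither is $k$ or $k+1$.

Fix such an $i$. Each of the scales in question is of one of three kinds: much shorter than a run, much longer than a pattern but much shorter than a zone, or much longer than a period. The scales $k$ and $k+1$ are of the same kind. We claim that, on the copies of $g_i$, the function $F^{[l]}$ is within $o(1)$ in mean of a function that depends on $l$ only through its kind. This function is respectively a function of the current letter, a function of the current zone's letter, or a constant.

The claim follows by induction on the expression. Averaging such a function at a scale of the same kind changes it by $o(1)$ in mean. Averaging it at a scale of a later kind gives its mean over a pattern or a period, up to $o(1)$. Taking a maximum at most adds the errors of its arguments.

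The same holds for $F'$. So these values of $i$ contribute $o(1)$ to $\Ov_{k+1}-\Ov_k$, and the remaining values contribute at most $q/K+o(1)$. The peak is therefore at most $\gamma+o(1)$. Taking $\gamma=\eta/4$ and $Z$ large proves Theorem~\ref{thm:tight}. \qed

\section{Discussion and open problems}

We conjecture that $p^*(q)=1-2/(q+\sqrt q)$ for every $q$, and that Corollary~\ref{cor:sum} holds without the term involving the peak. By Theorem~\ref{thm:main}, any counterexample to the first statement must have a dominant scale.

A dominant scale obstructs our proof at two points. The product $dd'$ in Lemma~\ref{lem:step} is no longer small, and an overlap may jump past the value at which we want to merge. Row and column averages alone cannot overcome this. To see why, take two words with uniform letter frequencies, and set $a=b=1/2$ on the cells where the letters agree and $a=b=0$ elsewhere. All rows and all columns have the same average, and yet $\alpha+\beta=1/q$. In general these $a$ and $b$ are not the increments of a potential. A proof of the conjecture will have to use that fact at the scale where the two words oscillate together.

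The exponent $1/6$ in Theorem~\ref{thm:main} has not been optimized. It would also be interesting to know whether, for $q\ge3$, it suffices to bound the jumps in the overlaps of single letters, without the nested statistics.

\end{document}
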